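\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

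\begin{document}

\title[Non-Polynomial Symbols of Invariant Operators]
{Non-Polynomial Symbols of Invariant Operators on Tensor Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

A classical problem, going back to Veblen, asks for the operators between
spaces of tensor fields that commute with all changes of coordinates.
On the line, the basic tensor fields are the \emph{densities}
$f(x)(dx)^\la$, $\la\in\CC$, on which a vector field $u(x)\,d/dx$ acts by
\begin{equation}\label{lie}
L_u f = uf'+\la u'f \,.
\end{equation}
An $r$-linear differential operator $T$ with constant coefficients is
determined by its \emph{symbol}, the polynomial $P$ such that
\begin{equation}\label{symbol}
T(e^{t_1x},\dots,e^{t_rx}) = P(t_1,\dots,t_r)\, e^{(t_1+\dots+t_r)x}\,.
\end{equation}
Kirillov \cite{Ki} showed that $T$ is an invariant operator from densities of
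weights $\la_1,\dots,\la_r$ to densities of weight $\mu$ exactly when
\begin{equation}\label{kir}
\sum_{i=1}^r \Bigl( t_i \frac{\pa^{k+1}}{\pa t_i^{k+1}}
+ (k+1)\la_i \frac{\pa^{k}}{\pa t_i^{k}} \Bigr) P =
\begin{cases} \mu P \,, & k=0\,,\\ 0\,, & k\ge1\,. \end{cases}
\end{equation}

The polynomial solutions of \eqref{kir} are the singular vectors in a tensor
product of modules induced from characters. They were found for $r=1$ by
Rudakov \cite{Ru}, for $r=2$ by Grozman \cite{Gr}, for $r=3$ by Bouarroudj
\cite{Bo}, and in the skew-symmetric case by Feigin and Fuchs \cite{FF}.
Chen, Su, Wu and Xiao \cite{CSWX} proved that, for fixed $\la_1,\dots,\la_r$,
they span a space of dimension at most $(r+1)!$.

Kirillov noticed that the system has other solutions as well. His example,
for $\la_1=\la_2=\mu=0$, is
\begin{equation}\label{kirex}
P=\frac{t_1-t_2}{t_1+t_2}\,.
\end{equation}
This led to the problem of \emph{describing all non-polynomial solutions of
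\eqref{kir} and the operators that correspond to them}, which is stated by
Grozman, Leites and Shchepochkina in \cite[Section~1.3, item~$3^\circ$]{GLS}.
The goal of this paper is to solve it for all $r$ and all complex weights.

Several classifications of nonlocal invariant operators are known.
Iohara and Mathieu \cite{IM} treated bilinear operators on the circle; as
pointed out in \cite{BL}, their work accounts for the example \eqref{kirex}.
\v{C}ap and Slov\'ak \cite{CS}, following \cite{Ki}, treated continuous
multilinear operators on manifolds of dimension at least two. Multilinear
operators on functions that commute with reparametrizations are studied in
\cite{CDF}, and integrals over ordered regions appear in
\cite[Theorem~D]{CSWX} as intertwiners between tensor products of polynomial
densities of weights $0$ and $1$. In all these results the operator is given
from the start. A local solution of \eqref{kir}, on the other hand, is not
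known in advance to be the symbol of anything. It might be multivalued or
have a non-integral degree, as does the solution $t_1^{1-2\la_1}$ of the single
equation with $k=1$.

To state our results, set $t_I=\sum_{i\in I}t_i$ and
$\la_I=\sum_{i\in I}\la_i$ for $I\subset[r]=\{1,\dots,r\}$. By a
\emph{solution} we mean a solution of the equations \eqref{kir} with $k\ge1$;
the equation with $k=0$ only prescribes the degree of homogeneity.
Let $\cP(I)$ be the space of polynomial solutions in the variables $t_i$,
$i\in I$. For $I\ne\emptyset$, let $\cA(I)\subset\cP(I)$ consist of those that
are homogeneous of degree $1-\la_I$ and do not involve the last of these
variables. The elements of $\cA(I)$ are symbols of invariant differential
operators with values in $1$-forms.

The main result of the paper (Theorems \ref{trat}, \ref{tclass} and
\ref{toper}) is the following.

\renewcommand{\theenumi}{\alph{enumi}}
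\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item
Every local solution (holomorphic, smooth or formal) is a rational function.
Its poles are simple and lie on the hyperplanes $t_I=0$.

\item
A basis of the space of solutions is formed by the functions
\begin{equation}\label{basis}
\frac{A_1 A_2\cdots A_s\, B}
{t_{I_1}\,(t_{I_1}+t_{I_2})\cdots(t_{I_1}+\dots+t_{I_s})}\,.
\end{equation}
Here $s\ge0$, $(I_1,\dots,I_s)$ is a sequence of disjoint nonempty subsets of
$[r]$, $I_0$ is the complement of their union, and $A_j$ and $B$ run over bases
of $\cA(I_j)$ and $\cP(I_0)$.

\item
For homogeneous $B$, the function \eqref{basis} is the symbol of the
invariant operator
\begin{equation}\label{iter}
T(f)(x) = T_B(f)(x) \int_{y_1<\dots<y_s<x}
T_{A_1}(f)(y_1)\cdots T_{A_s}(f)(y_s)\, dy_1\cdots dy_s \,,
\end{equation}
where $T_{A_j}$ and $T_B$ are the differential operators with symbols $A_j$
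and $B$, applied to the densities $f_i$ with $i\in I_j$ and $i\in I_0$,
respectively.
\end{enumerate}

The answer is given in terms of invariant differential operators, which we do
not classify. This cannot be avoided: by (b), each such operator with $r-1$
arguments is the residue of a non-polynomial solution in $r$ variables, for a
suitable $\la_r$. The non-polynomial functions \eqref{basis} involve only
polynomial solutions in fewer than $r$ variables, so the lists in
\cite{Gr,Bo} make them explicit for $r\le4$.

We also show that the whole space of solutions has dimension at most
$(r+1)!$, with equality if and only if all $\la_i\in\{0,1\}$
(Theorem~\ref{tdim}). In dimension $n\ge2$ the analog of \eqref{kir} has
only polynomial solutions, for tensor fields of arbitrary types, and this
remains true if one imposes invariance only under divergence-free or
Hamiltonian vector fields (Theorem~\ref{thigh}).

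The proof has two steps. First, we combine the equations \eqref{kir}, using
constant-coefficient differential operators as multipliers, so as to isolate
any given subset of the variables. For this we let vector fields depend on
parameters, a device used for polynomial densities in
\cite[Lemma~3.2]{CSWX}, which builds on \cite{FKK}. This yields (a). Then we
show that the residue of a solution along a suitable hyperplane is built from
solutions in fewer variables, and we obtain (b) by induction.

\section{Basic Definitions}\label{sdef}

In this section, we fix the notation and write the equations for symbols in a
form that applies in every dimension. All vector spaces are over $\CC$.

\subsection{Symbols on the Line}\label{sline}
Fix $r\ge1$ and $\la_1,\dots,\la_r\in\CC$, and let $\pa_i=\pa/\pa t_i$.
For $u\in\CC[x]$ and $I\subset[r]$, set
\begin{equation}\label{eiu}
E_I(u)=\sum_{i\in I}\bigl(t_i\,u(\pa_i)+\la_i\,u'(\pa_i)\bigr)\,,
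\qquad D^I_k=E_I(x^{k+1})\,,\quad k\ge-1\,.
\end{equation}
We omit $I$ when $I=[r]$. Thus $D^I_{-1}=t_I$ and
$D^I_0=\la_I+\sum_{i\in I}t_i\pa_i$. From
\begin{equation}\label{weyl}
u(\pa_i)\,t_i=t_i\,u(\pa_i)+u'(\pa_i)
\end{equation}
we get the identity of operators
\begin{equation}\label{comm}
D^I_k\,t_I=t_I\,D^I_k+(k+1)D^I_{k-1}\,,\qquad k\ge0\,.
\end{equation}

\begin{definition}\label{dsol}
A function $P$ is a \emph{solution in the variables $I$} if $D^I_kP=0$ for all
$k\ge1$. It has \emph{weight} $\mu$ if $D^I_0P=\mu P$. We denote by $\cS(I)$,
respectively $\cP(I)$, the space of solutions that are rational functions,
respectively polynomials, in $t_i$, $i\in I$. In particular,
$\cS(\emptyset)=\cP(\emptyset)=\CC$.
\end{definition}

The space $\cP(I)$ is graded by degree, since $D^I_k$ is homogeneous. The
operators \eqref{eiu} are related to the action \eqref{lie} by
\begin{equation}\label{lexp}
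L_u\,e^{t_ix}=\bigl(t_iu(x)+\la_iu'(x)\bigr)e^{t_ix}=E_{\{i\}}(u)\,e^{t_ix}\,.
\end{equation}

\subsection{Symbols in Arbitrary Dimension}\label{sgen}
Now let $x=(x_1,\dots,x_n)$, $t_i=(t_{i1},\dots,t_{in})$ and
$\pa_i=(\pa/\pa t_{i1},\dots,\pa/\pa t_{in})$. Fix a finite-dimensional space
$V$, an integer $m\ge1$, and arbitrary elements $C_{ia\beta}\in\End V$, where
$i\in[r]$, $1\le a\le n$, and $\beta$ is a multi-index with
$1\le|\beta|\le m$. To a polynomial vector field
$v=\sum_a v_a\,\pa/\pa x_a$ we assign the operator
\begin{equation}\label{eiv}
E_I(v)=\sum_{i\in I}\Bigl(\sum_a t_{ia}\,v_a(\pa_i)
+\sum_{a,\beta}C_{ia\beta}\,v_a^{(\beta)}(\pa_i)\Bigr)
\end{equation}
on $V$-valued functions of $t$. Here $v_a^{(\beta)}$ is the partial
derivative of $v_a$ with multi-index $\beta$. Formula \eqref{eiu} is the case
$n=m=\dim V=1$.

\begin{example}\label{etens}
On tensor fields with fiber a $\mathfrak{gl}_n$-module $V_i$, the Lie
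derivative along $v$ is the sum of $\sum_a v_a\,\pa/\pa x_a$ and a matrix that
is linear in the first derivatives of $v$. Consider an invariant differential
operator from tensor fields with fibers $V_1,\dots,V_r$ to those with fiber
$V_0$. Its symbol $P$ takes values in
$V=\Hom(V_1\otimes\dots\otimes V_r,V_0)$. Evaluating at $x=0$ and computing as
in \eqref{lexp}, we find that $E(v)P=0$ for all $v$ vanishing to order at least
two at the origin. Here $m=1$, and the $C_{ia\beta}$ are given by the action of
$\mathfrak{gl}_n$ on $V_i$. This is the analog of \eqref{kir}. Natural vector
bundles of higher order give rise to larger values of~$m$.
\end{example}

\section{Rationality of Solutions}\label{srat}

Here we prove that all solutions are rational on the line, and polynomial in
higher dimensions.

\subsection{Vector Fields Depending on Parameters}\label{spar}
We work in the setting of Section~\ref{sgen}. Introduce commuting variables
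$z=(z_1,\dots,z_r)$, with $z_i=(z_{i1},\dots,z_{in})$. For $g\in\CC[z]$, let
$g(\pa)$ be the operator obtained by substituting $z_i=\pa_i$. Extend
\eqref{eiv} to vector fields in $x$ with coefficients in $\CC[z,x]$ by
\begin{equation}\label{ext}
E_I\Bigl(\sum_\nu g_\nu(z)\,w_\nu\Bigr)=\sum_\nu g_\nu(\pa)\,E_I(w_\nu)\,,
\end{equation}
where the vector fields $w_\nu$ do not depend on $z$. The multipliers stand on
the left, so a function killed by all $E(w_\nu)$ is killed by
$E(\sum g_\nu w_\nu)$.

Put $z_0=0$. For $0\le i\le r$, let $\fm_i\subset\CC[z,x]$ be the ideal
generated by the coordinates of $x-z_i$.

\begin{lemma}\label{ljet}
If\/ $i\in[r]$ and all coefficients of\/ $v$ lie in\/ $\fm_i^{m+1}$, then\/
$E_{\{i\}}(v)=0$.
\end{lemma}
\begin{proof}
For $v$ independent of $z$, move $t_{ia}$ to the right in \eqref{eiv}, as in
\eqref{weyl}. This gives
\begin{equation}\label{right}
E_{\{i\}}(v)=\sum_a v_a(\pa_i)\,t_{ia}-\sum_a\frac{\pa v_a}{\pa x_a}(\pa_i)
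+\sum_{a,\beta}C_{ia\beta}\,v_a^{(\beta)}(\pa_i)\,.
\end{equation}
By \eqref{ext}, the same formula holds for $v$ depending on $z$, where we
first differentiate in $x$, then put $x=z_i$, and finally put $z=\pa$.
Under our assumption, all derivatives of $v_a$ of order at most $m$ vanish at
$x=z_i$.
\end{proof}

The next lemma provides a polynomial substitute for a cut-off function.

\begin{lemma}\label{lcut}
Let\/ $\xi=(\xi_1,\dots,\xi_r)\in(\CC^n)^r$ and\/ $p\in\CC^n\setminus\{0\}$,
and assume that the set\/ $I=\{i\mid\xi_i=p\}$ is nonempty. For every\/
$N\ge1$, there exist a homogeneous\/ $g\in\CC[z]$ with\/ $g(\xi)\ne0$ and an
element\/ $\chi\in\CC[z,x]$ such that
\begin{equation*}
\chi-g\in\fm_i^N \quad\text{for } i\in I\,,\qquad
\chi\in\fm_j^N \quad\text{for } j\in\{0,\dots,r\}\setminus I\,.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\xi_0=0$ and $J=\{0,\dots,r\}\setminus I$. Choose a linear form $\theta$
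on $\CC^n$ with $\theta(p-\xi_j)\ne0$ for all $j\in J$, and set
\begin{equation*}
h(x)=\prod_{j\in J}\theta(x-z_j)\,,\qquad
g=\prod_{i\in I}h(z_i)^{N^2},\qquad
\chi=g-\prod_{i\in I}\bigl(h(z_i)^N-h(x)^N\bigr)^N.
\end{equation*}
Then $g$ is homogeneous and $g(\xi)\ne0$. The polynomial $\chi$ is divisible by
$h(x)^N$, which lies in $\fm_j^N$ for $j\in J$. Finally,
$h(z_i)^N-h(x)^N\in\fm_i$ for $i\in I$.
\end{proof}

\begin{lemma}\label{lnil}
Let\/ $P$ be an element of a module over the algebra of polynomial
differential operators in\/ $t$, and let\/ $\Pi$ be a product of linear forms
in\/ $t$. Suppose that for every nonzero\/ $\xi\in(\CC^n)^r$ there are a linear
factor\/ $q$ of\/ $\Pi$ and a polynomial\/ $g\in\CC[z]$ with\/ $g(\xi)\ne0$ and\/
$g(\pa)(qP)=0$. Then all partial derivatives of\/ $\Pi P$ of sufficiently high
order vanish.
\end{lemma}
\begin{proof}
If $\ell$ is a linear form in $t$, then $[g(\pa),\ell]=g_1(\pa)$, where $g_1$ is
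a directional derivative of $g$. Hence $g(\pa)F=0$ implies
\begin{equation*}
g(\pa)^2(\ell F)=\ell\,g(\pa)^2F+2g_1(\pa)\,g(\pa)F=0\,.
\end{equation*}
Starting from $F=qP$ and multiplying by the remaining factors of $\Pi$ one at a
time, we see that a power of $g(\pa)$ kills $\Pi P$. So the annihilator of
$\Pi P$ in $\CC[z]$ is an ideal with no zeros outside the origin. By the
Nullstellensatz, it contains all monomials of sufficiently high degree.
\end{proof}

\subsection{Solutions on the Line}\label{sratline}
We return to the operators \eqref{eiu}. For $K\subset[r]$, let
\begin{equation*}
\Pi_K=\prod_{\emptyset\ne I\subset K}t_I\,,\qquad \Pi=\Pi_{[r]}\,.
\end{equation*}
Denote by $1_I\in\CC^r$ the indicator vector of $I$.

\begin{proposition}\label{ploc}
Let\/ $P$ be an element of a module over the algebra of polynomial
differential operators in\/ $t_1,\dots,t_r$, such that\/ $D_kP=0$ for all\/
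$k\ge1$.

{\rm(i)}
For every nonempty\/ $I\subset[r]$, there is a homogeneous polynomial\/ $g_I$
such that\/ $g_I(1_I)\ne0$ and\/ $g_I(\pa)E_I(u)P=0$ for all\/ $u\in\CC[x]$.

{\rm(ii)}
All partial derivatives of\/ $\Pi P$ of sufficiently high order vanish.
\end{proposition}
\begin{proof}
Let $\xi\in\CC^r$ be nonzero and let $p$ be one of its nonzero coordinates.
Take $I$, $g$ and $\chi$ from Lemma~\ref{lcut} with $N=2$. For $u\in\CC[x]$,
Lemma~\ref{ljet} gives $E_{\{i\}}(\chi u)=E_{\{i\}}(gu)$ for $i\in I$, and
$E_{\{j\}}(\chi u)=0$ for $j\in[r]\setminus I$. Therefore
\begin{equation*}
E(\chi u)=g(\pa)\,E_I(u)\,.
\end{equation*}
On the other hand, $\chi u$ is divisible by $x^2$, so $E(\chi u)P=0$ by
\eqref{ext}. Taking $\xi=1_I$, we obtain (i). Taking $u=1$, we obtain
$g(\pa)(t_IP)=0$ with $g(\xi)\ne0$, and (ii) follows from Lemma~\ref{lnil}.
\end{proof}

\begin{theorem}\label{trat}
Let\/ $P$ be a holomorphic function on a connected open subset of\/ $\CC^r$,
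a smooth function on a connected open subset of\/ $\RR^r$, or a formal power
series at a point of\/ $\CC^r$. If\/ $D_kP=0$ for all\/ $k\ge1$, then\/
$\Pi P$ is a polynomial, and\/ $P$ is given by an element of\/ $\cS([r])$.
\end{theorem}
\begin{proof}
By Proposition~\ref{ploc}(ii), $R=\Pi P$ is a polynomial. The rational function
$R/\Pi$ satisfies the equations on a nonempty open subset of $\CC^r$ or
$\RR^r$, or in the fraction field of the ring of formal series. Hence it
satisfies them identically.
\end{proof}

Both statements apply to any subset $K$ of the variables. In particular,
$\Pi_KP$ is a polynomial for every $P\in\cS(K)$.

\begin{remark}\label{rdist}
The same proof shows that a distribution solution on a connected open subset of
$\RR^r$ agrees, outside the hyperplanes $t_I=0$, with a single element of
$\cS([r])$. We do not study the terms supported on these hyperplanes.
\end{remark}

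\subsection{Solutions in Higher Dimensions}\label{shigh}
Let $n\ge2$, and let $\pi=(\pi_{ab})$ be a nonzero skew-symmetric $n\times n$
matrix. For a polynomial $\varphi$, set
\begin{equation*}
v_\varphi=\sum_{a,b}\pi_{ab}\,\frac{\pa\varphi}{\pa x_b}\,\frac{\pa}{\pa x_a}\,.
\end{equation*}
These vector fields are divergence-free. For invertible $\pi$, they are the
Hamiltonian vector fields.

\begin{theorem}\label{thigh}
Let\/ $n\ge2$, and let\/ $P$ be a holomorphic\/ $V$-valued function on a
connected open subset of\/ $(\CC^n)^r$. Suppose that, for some\/ $N$, we have\/
$E(v_\varphi)P=0$ for all polynomials\/ $\varphi$ vanishing to order at least\/
$N$ at the origin. Then\/ $P$ is a polynomial. In particular, the system of
Example~{\rm\ref{etens}} has only polynomial solutions.
\end{theorem}
\begin{proof}
We may assume that $N\ge m+2$. Let $c\ne0$ be a vector in the image of $\pi$,
and choose a linear function $\varphi$ with $v_\varphi=c$. Then
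$E_I(v_\varphi)$ is the linear form
$\langle c,t_I\rangle=\sum_{i\in I}\sum_a c_at_{ia}$.

Given $\xi\ne0$, choose a nonzero component $p$ of $\xi$ and take $I$, $g$,
$\chi$ from Lemma~\ref{lcut}. The coefficients of
$v_{\chi\varphi}-gv_\varphi$ lie in $\fm_i^{N-1}$ for $i\in I$, and those of
$v_{\chi\varphi}$ lie in $\fm_j^{N-1}$ for $j\notin I$. By Lemma~\ref{ljet},
\begin{equation*}
g(\pa)\bigl(\langle c,t_I\rangle P\bigr)=E(v_{\chi\varphi})P\,,
\end{equation*}
and the right-hand side vanishes because $\chi\varphi\in\fm_0^N$. By
Lemma~\ref{lnil}, $\Pi_cP$ is a polynomial, where
$\Pi_c=\prod_{I\ne\emptyset}\langle c,t_I\rangle$.

The image of $\pi$ contains two linearly independent vectors $c$ and $c'$.
Since $\Pi_c$ and $\Pi_{c'}$ have no common factor, $P$ is a polynomial.
\end{proof}

\section{Solutions of Integral Type}\label{sint}

From now on $n=1$. In this section, we construct the solutions \eqref{basis}.

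\subsection{Two Operations on Solutions}\label{sops}

\begin{lemma}\label{lops}
{\rm(i)}
If\/ $I$ and\/ $J$ are disjoint, $P\in\cS(I)$ and\/ $Q\in\cS(J)$, then\/
$PQ\in\cS(I\cup J)$. If\/ $P$ and\/ $Q$ have weights\/ $\mu$ and\/ $\nu$, then\/
$PQ$ has weight\/ $\mu+\nu$.

{\rm(ii)}
Let\/ $I\ne\emptyset$, and let\/ $X$ be a rational function. Then\/ $X$ is a
solution of weight\/ $0$ in the variables\/ $I$ if and only if\/ $t_IX$ is a
solution of weight\/ $1$ in these variables.
\end{lemma}
\begin{proof}
Part (i) follows from $D_k^{I\cup J}=D_k^I+D_k^J$. By \eqref{comm},
\begin{align*}
(D^I_0-1)(t_IX)&=t_I\,D^I_0X\,,\\
D^I_k(t_IX)&=t_I\,D^I_kX+(k+1)D^I_{k-1}X\,,\qquad k\ge1\,.
\end{align*}
If $D^I_kX=0$ for all $k\ge0$, then the left-hand sides vanish. The converse
follows by induction on $k$.
\end{proof}

\begin{definition}\label{da}
For $I\ne\emptyset$, let $I^\circ=I\setminus\{\max I\}$. We denote by $\cA(I)$
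the space of all $A\in\cP(I)$ that have weight $1$ and depend only on the
variables $I^\circ$. The set $I$ is called \emph{resonant} if $\cA(I)\ne0$.
\end{definition}

For $k\ge1$, the operators $D^I_k$ and $D^{I^\circ}_k$ agree on functions of
the variables $I^\circ$. Hence $\cA(I)$ is the component of degree $1-\la_I$ of
$\cP(I^\circ)$. In other words, it is the space of symbols of invariant
differential operators from densities of weights $\la_i$, $i\in I^\circ$, to
densities of weight $1-\la_{\max I}$.

\subsection{Iterated Quotients}\label{squot}
For $K\subset[r]$, let
\begin{equation*}
\cT(K)=\bigoplus\ \cA(I_1)\otimes\dots\otimes\cA(I_s)\otimes\cP(I_0)\,.
\end{equation*}
The sum is over all $s\ge0$ and all sequences $(I_1,\dots,I_s)$ of disjoint
nonempty subsets of $K$, with $I_0=K\setminus(I_1\cup\dots\cup I_s)$.
Grouping the summands according to $I_1$, we have
\begin{equation}\label{trec}
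\cT(K)=\cP(K)\oplus\bigoplus_{\emptyset\ne I\subset K}
\cA(I)\otimes\cT(K\setminus I)\,.
\end{equation}
Let $\Phi$ be the linear map that sends
$A_1\otimes\dots\otimes A_s\otimes B\in\cT(K)$ to the function \eqref{basis}.

\begin{proposition}\label{pphi}
The map\/ $\Phi$ takes\/ $\cT(K)$ to\/ $\cS(K)$. If\/ $B$ has weight\/ $\mu$,
then so does\/ $\Phi(A_1\otimes\dots\otimes A_s\otimes B)$.
\end{proposition}
\begin{proof}
Set $X_0=1$ and $X_j=X_{j-1}A_j/t_{I_1\cup\dots\cup I_j}$. By
Lemma~\ref{lops} and induction, $X_j$ is a solution of weight $0$ in the
variables $I_1\cup\dots\cup I_j$. The function \eqref{basis} equals $X_sB$, and
we apply Lemma~\ref{lops}(i) once more.
\end{proof}

\section{Classification of Solutions}\label{sclass}

We now show that the construction of Section~\ref{sint} produces every
solution exactly once. The result is Theorem~\ref{tclass}.

\subsection{Computation of Residues}\label{sres}
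Let $\emptyset\ne I\subset K$, and let $H_I$ be the hyperplane $t_I=0$.
A function $P\in\cS(K)$ has at most a simple pole along $H_I$. Define
\begin{equation*}
\res_IP=(t_IP)\big|_{t_l=-t_{I^\circ}}\,,\qquad l=\max I\,.
\end{equation*}
This is a rational function of the variables $K\setminus\{l\}$, and
$P-(\res_IP)/t_I$ has no pole along $H_I$.

\begin{lemma}\label{lreg}
For\/ $P\in\cS(K)$ and\/ $u\in\CC[x]$, the function\/ $E_I(u)P$ has no pole
along\/~$H_I$.
\end{lemma}
\begin{proof}
Suppose that $E_I(u)P=G\,t_I^{-e}$, where $e\ge1$ and $G$ is regular and nonzero
at a generic point of $H_I$. Take $g_I$ from Proposition~\ref{ploc}(i), applied
to the variables $K$, and let $d=\deg g_I$. The gradient of $t_I$ is $1_I$.
Hence, up to terms with a pole of order less than $e+d$ along $H_I$, the
function $g_I(\pa)(G\,t_I^{-e})$ equals
\begin{equation*}
(-1)^d\,e(e+1)\cdots(e+d-1)\;g_I(1_I)\;G\,t_I^{-e-d}\,.
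\end{equation*}
This contradicts $g_I(\pa)E_I(u)P=0$.
\end{proof}

\begin{proposition}\label{pres}
Let\/ $P\in\cS(K)$, and suppose that\/ $P$ has no pole along\/ $H_J$ for any
nonempty proper subset\/ $J$ of\/ $I$. Then
\begin{equation*}
\res_IP\in\cA(I)\otimes\cS(K\setminus I)\,,
\end{equation*}
where tensors are identified with products of functions.
\end{proposition}
\begin{proof}
Put $\rho=\res_IP$, $X=\rho/t_I$, $l=\max I$ and $I'=K\setminus I$.
By Lemma~\ref{lreg}, the functions $D^I_kP$, $k\ge0$, have no pole along $H_I$.
The same is true for $D^{I'}_kP=-D^I_kP$, $k\ge1$. Since $P-X$ has no pole along
$H_I$ and our operators have polynomial coefficients, the functions
\begin{equation}\label{dx}
D^I_kX\quad(k\ge0)\,,\qquad D^{I'}_kX\quad(k\ge1)
\end{equation}
have no pole along $H_I$ either.

Let $\FF$ be the field of rational functions of the variables
$K\setminus\{l\}$, and let $M=\bigoplus_{e\ge1}\FF\,t_I^{-e}$. The space $M$
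contains $X$. It is stable under all $\pa_j$ and under multiplication by $t_j$
for $j\ne l$. It is also stable under $t_l\pa_l$, because
\begin{equation*}
t_l\pa_l\,(f\,t_I^{-e})=-ef\,(t_I-t_{I^\circ})\,t_I^{-e-1}\,,\qquad f\in\FF\,.
\end{equation*}
So the functions \eqref{dx} lie in $M$. Every nonzero element of $M$ has a pole
along $H_I$; hence they all vanish. By Lemma~\ref{lops}(ii), $\rho$ is a
solution of weight $1$ in the variables $I$. Since $D_k^{I'}$ commutes with
$t_I$, it is also a solution in the variables $I'$.

Next, we claim that $\Pi_{I'}\rho$ is a polynomial. By
Proposition~\ref{ploc}(ii), applied to the variables $I'$, it is polynomial in
these variables. Thus its reduced denominator does not involve them. On the
other hand, the poles of $t_IP$ lie on the hyperplanes $H_J$ with
$J\not\subset I$, by our assumption. After the substitution
$t_l=-t_{I^\circ}$, each of these forms $t_J$ still involves a variable from
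$I'$. So every irreducible factor of the reduced denominator involves such a
variable, and the claim follows.

We can therefore write $\rho=\sum_\nu A_\nu P_\nu$, where the $A_\nu$ are
polynomials in the variables $I^\circ$ and the $P_\nu$ are rational functions
of the variables $I'$. If the number of terms is minimal, then both families
are linearly independent. The equations in the variables $I$ now give
$A_\nu\in\cA(I)$, and those in the variables $I'$ give $P_\nu\in\cS(I')$.
\end{proof}

\subsection{The Space of Solutions}\label{sspace}

\begin{theorem}\label{tclass}
For all\/ $\la_1,\dots,\la_r\in\CC$ and\/ $K\subset[r]$, the map\/
$\Phi\colon\cT(K)\to\cS(K)$ is an isomorphism.
\end{theorem}
\begin{proof}
We use induction on $|K|$, the case $K=\emptyset$ being trivial. Let
$w_I\in\cA(I)\otimes\cT(K\setminus I)$ be an element of one of the summands in
\eqref{trec}. It is clear from \eqref{basis} that $\Phi(w_I)$ can have poles
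only along the $H_J$ with $J\supset I$, and that
\begin{equation}\label{resphi}
\res_I\Phi(w_I)=(\id\otimes\Phi)(w_I)\,.
\end{equation}
By the inductive assumption, $\id\otimes\Phi$ maps
$\cA(I)\otimes\cT(K\setminus I)$ isomorphically onto
$\cA(I)\otimes\cS(K\setminus I)$.

Suppose that $\Phi(w)=0$, and write $w=B+\sum_Iw_I$ according to \eqref{trec}.
If some $w_I$ is nonzero, choose such an $I$ minimal under inclusion. Then
$\Phi(w_J)$ has no pole along $H_I$ for $J\ne I$, so
$\res_I\Phi(w)=(\id\otimes\Phi)(w_I)\ne0$. This contradiction shows that all
$w_I$ vanish, and then $B=0$. Thus $\Phi$ is injective.

To prove surjectivity, list the nonempty subsets of $K$ in order of
nondecreasing cardinality. Suppose that $P\in\cS(K)$ has no pole along $H_J$
for any $J$ that precedes $I$. By Proposition~\ref{pres} and \eqref{resphi},
there is an element $w_I$ with $\res_I\Phi(w_I)=\res_IP$. The solution
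$P-\Phi(w_I)$ has no pole along $H_I$. It has none along the preceding
hyperplanes either, because the sets that strictly contain $I$ come later in
the list. Going through the whole list, we reduce an arbitrary $P\in\cS(K)$,
modulo the image of $\Phi$, to a solution without poles. Such a solution belongs
to $\cP(K)$, which lies in the image of $\Phi$.
\end{proof}

\begin{corollary}\label{cpoles}
{\rm(i)}
Every solution is a finite sum of homogeneous solutions, whose degrees are
integers not less than\/ $-r$.

{\rm(ii)}
There exists a solution with a pole along\/ $H_I$ if and only if\/ $I$ is a
disjoint union of resonant sets.

{\rm(iii)}
Non-polynomial solutions exist if and only if\/ $[r]$ has a resonant subset.
In particular, there are none if no sum\/ $\la_I$, $I\ne\emptyset$, is an
integer\/ $\le1$.
\end{corollary}
\begin{proof}
Part (i) and the necessity in (ii) can be read off from \eqref{basis}.
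Conversely, let $I$ be the disjoint union of resonant sets $I_1,\dots,I_s$.
Take $A_j\ne0$ and $B=1$ in \eqref{basis}. The numerator does not involve
$t_{\max I}$, so it is not divisible by $t_I$. This proves (ii), and (iii)
follows.
\end{proof}

\begin{example}\label{eres}
By the classification of unary and binary invariant differential operators
on the line (see \cite{Gr}, or the list in the introduction of \cite{Bo}), a
set $I$ with $|I|\le3$ is resonant exactly when its weights are as follows, up
to order:
\begin{align*}
|I|=1:&\quad (1)\,;\\
|I|=2:&\quad (a,1-a)\,,\quad (0,0)\,;\\
|I|=3:&\quad (a,b,1-a-b)\,,\quad (a,b,-a-b)\,,\quad (0,a,-1-a)\,,\\
&\quad (0,0,-2)\,,\quad (-\tfrac23,-\tfrac23,-\tfrac23)\,.
\end{align*}
Here $a,b\in\CC$ are arbitrary. For $r=3$ and all weights equal to $-2/3$, the
space of solutions modulo polynomials is one-dimensional. It is spanned by
\begin{equation*}
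\frac{2t_1^3+3t_1^2t_2-3t_1t_2^2-2t_2^3}{t_1+t_2+t_3}\,,
\end{equation*}
whose numerator is the symbol of the Grozman operator.
\end{example}

\begin{example}\label{etwo}
For $r=2$, a basis of the solutions modulo polynomials consists of those
functions in the following table whose condition is satisfied:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
\text{condition}&\text{function}&\text{condition}&\text{function}\\ \hline
\la_1=1 & 1/t_1 & \la_2=1 & 1/t_2\\
(\la_1,\la_2)=(1,0) & t_2/t_1 & (\la_1,\la_2)=(0,1) & t_1/t_2\\
\la_1+\la_2=1 & 1/(t_1+t_2) & \la_1=\la_2=0 & t_1/(t_1+t_2)\\
\la_1=\la_2=1 & 1/(t_1(t_1+t_2)) & \la_1=\la_2=1 & 1/(t_2(t_1+t_2))
\end{array}
\end{equation*}
Kirillov's solution \eqref{kirex} is $2t_1/(t_1+t_2)-1$.
\end{example}

\subsection{The Number of Solutions}\label{sdim}
The inequality in the next theorem is proved by the argument given for
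polynomial solutions in \cite[Theorem~3.1]{CSWX}. For the case of equality we
need one more known fact: if $\la_i=1$ for all $i\in I$, then
\begin{equation}\label{ones}
\dim\cP(I)=|I|!\,.
\end{equation}
It is deduced from a result of Dotsenko in \cite[Example~3.7]{CSWX}.

\begin{theorem}\label{tdim}
We have\/ $\dim\cS([r])\le(r+1)!$. Equality holds if and only if\/
$\la_i\in\{0,1\}$ for all\/ $i$.
\end{theorem}
\begin{proof}
All solutions are holomorphic at $t^0=(1,\dots,1)$. If a differential operator
kills $P$, then its highest-order part, with coefficients evaluated at $t^0$,
kills the lowest homogeneous term of the Taylor series of $P$ at $t^0$. So
these lowest terms are killed by $g(\pa)$ for all $g$ in the ideal
\begin{equation*}
\fa=(p_2,\dots,p_{r+1})\subset\CC[z]\,,\qquad p_k=z_1^k+\dots+z_r^k\,.
\end{equation*}
Grouping equal coordinates and using the Vandermonde determinant, we see that
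the origin is the only zero of $\fa$. Hence $p_2,\dots,p_{r+1}$ is a regular
sequence, and
\begin{equation*}
\dim\cS([r])\le\dim\CC[z]/\fa=(r+1)!\,.
\end{equation*}

Suppose that some weight, say $\la_1$, is different from $0$ and $1$. Let
\begin{equation*}
h(x)=x\prod_{j=2}^r(x-z_j)\,,\qquad \kappa=h(z_1)\,,\qquad \kappa'=h'(z_1)\,.
\end{equation*}
As in \cite[Section~3.2]{CSWX}, consider the vector fields with coefficients
$(x-z_1)h^2$ and $h^2$. By \eqref{right} and \eqref{weyl},
\begin{equation*}
E\bigl((x-z_1)h^2\bigr)=(\la_1-1)\,\kappa^2(\pa)\,,\qquad
E(h^2)=t_1\,\kappa^2(\pa)+2\la_1\,(\kappa\kappa')(\pa)\,.
\end{equation*}
Both operators kill all solutions; therefore so does $(\kappa\kappa')(\pa)$.
To get a strict inequality, it remains to check that $\kappa\kappa'\notin\fa$.
We have $z_1\kappa=\sum_iz_ih(z_i)\in\fa$, and $\kappa'\equiv\pm z_2\cdots z_r$
modulo $z_1$. Thus
\begin{equation*}
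\kappa\kappa'\equiv\pm\,z_1\cdots z_r\prod_{j=2}^r(z_1-z_j)\mod\fa\,.
\end{equation*}
The right-hand side divides the Jacobian of $p_2,\dots,p_{r+1}$, which is a
nonzero multiple of $z_1\cdots z_r\prod_{i<j}(z_i-z_j)$. The Jacobian does not
belong to $\fa$: its Grothendieck residue equals $\dim\CC[z]/\fa$, while the
residue vanishes on $\fa$ (see \cite[Chapter~5]{GH}). Hence
$\kappa\kappa'\notin\fa$.

Now let all $\la_i=1$. The resonant sets are the singletons, and $\cA(I)=\CC$
for each of them. Theorem~\ref{tclass} and \eqref{ones} give
\begin{equation*}
\dim\cS([r])=\sum_{s=0}^r\frac{r!}{(r-s)!}\,(r-s)!=(r+1)!\,.
\end{equation*}
Finally, $t_i\pa_i^{k+1}\,t_i=t_i\,(t_i\pa_i^{k+1}+(k+1)\pa_i^k)$. So
multiplication by $t_i$ is a bijection from the rational solutions with
$\la_i=1$ to those with $\la_i=0$, the other weights being fixed. This settles
the remaining cases.
\end{proof}

\section{The Corresponding Invariant Operators}\label{soper}

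In this section, we answer the second half of the problem by identifying the
solutions of \eqref{kir} with invariant operators on a space of densities.

\subsection{Densities Decaying on the Left}\label{sdens}
Let $\cF$ be the Fr\'echet space of smooth functions $f\colon\RR\to\CC$ for
which all the seminorms
\begin{equation*}
\|f\|_N=\max_{0\le j\le N}\ \sup_{x\le N}\,(1+|x|)^N|f^{(j)}(x)|\,,
\qquad N\ge0\,,
\end{equation*}
are finite. We write $\cF_\la$ for this space with the action \eqref{lie} of
polynomial vector fields. A multilinear operator
$T\colon\cF_{\la_1}\times\dots\times\cF_{\la_r}\to\cF_\mu$ is
\emph{invariant} if
\begin{equation}\label{inv}
\sum_{i=1}^rT(f_1,\dots,L_uf_i,\dots,f_r)=L_u\,T(f_1,\dots,f_r)\,,
\qquad u\in\CC[x]\,.
\end{equation}

For $\re t>0$, the function $e^{tx}$ belongs to $\cF$ and depends
holomorphically on $t$. These functions span a dense subspace. Indeed, the
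compactly supported functions are dense in $\cF$, so a continuous functional on
$\cF$ is given by a tempered distribution with support bounded from above.
Such a distribution is determined by its Laplace transform.

\begin{example}\label{ediff}
Let $P$ be a polynomial solution of weight $\mu$. The differential operator
$T_P$ with symbol $P$ is invariant \cite{Ki}. To see this, note that by
translation invariance it is enough to check \eqref{inv} at $x=0$. There both
sides depend only on finite jets of the $f_i$, so we may take
$f_i=e^{t_ix}$. By \eqref{lexp}, the condition becomes
\begin{equation}\label{invsym}
E(u)P=\bigl(u(0)\,t_{[r]}+\mu\,u'(0)\bigr)P\,,\qquad u\in\CC[x]\,,
\end{equation}
which is equivalent to \eqref{kir}.
\end{example}

\begin{example}\label{eint}
The map $\cF_1\to\cF_0$ given by $f\mapsto\int_{-\infty}^xf(y)\,dy$ is
continuous. It is invariant because
$\int_{-\infty}^x(uf)'\,dy=u(x)f(x)$. Its symbol is $1/t$.
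\end{example}

\subsection{Operators and Their Symbols}\label{ssym}

\begin{theorem}\label{toper}
Formula \eqref{symbol}, for\/ $\re t_i>0$, defines an isomorphism from the
space of continuous invariant multilinear operators\/
$\cF_{\la_1}\times\dots\times\cF_{\la_r}\to\cF_\mu$ onto the space of all
solutions of \eqref{kir}. The solution \eqref{basis}, with\/ $B$ of weight\/
$\mu$, corresponds to the operator \eqref{iter}.
\end{theorem}
\begin{proof}
Let $T$ be continuous and invariant. By \eqref{inv} with $u=1$, the function
$T(e^{t_1x},\dots,e^{t_rx})$ is an eigenfunction of $d/dx$ with eigenvalue
$t_{[r]}$. So \eqref{symbol} holds for some function $P$, which is holomorphic
by the continuity of $T$. Evaluating \eqref{inv} at $x=0$ and using
\eqref{lexp}, we obtain \eqref{invsym}. Hence $P$ solves \eqref{kir}, and it
is rational by Theorem~\ref{trat}. It determines $T$, because the exponentials
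span a dense subspace.

Conversely, by Theorems \ref{trat} and \ref{tclass} and
Proposition~\ref{pphi}, the solutions of \eqref{kir} are spanned by the
functions \eqref{basis} with $B$ of weight $\mu$. For such a function, set
\begin{equation*}
F_0=1\,,\qquad
F_j(x)=\int_{-\infty}^xF_{j-1}(y)\,T_{A_j}(f)(y)\,dy\,,\quad 1\le j\le s\,.
\end{equation*}
The integrand has weight $1$. By Examples \ref{ediff} and \ref{eint} and the
invariance of the product of densities, $F_j\in\cF_0$ is a continuous invariant
function of the $f_i$ with $i\in I_1\cup\dots\cup I_j$. The operator
\eqref{iter} equals $F_s\,T_B(f)$, so it is continuous and invariant. For
$f_i=e^{t_ix}$, the $j$-th integration divides by
$t_{I_1}+\dots+t_{I_j}$. Thus the symbol of \eqref{iter} is \eqref{basis}.
\end{proof}

The integral in \eqref{iter} is the iterated integral, in the sense of Chen
\cite{Ch}, of the $1$-forms $T_{A_j}(f)\,dx$. Kirillov's solution
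\eqref{kirex} corresponds to the operator
\begin{equation*}
(f_1,f_2)\mapsto\int_{-\infty}^x(f_2\,df_1-f_1\,df_2)\,.
\end{equation*}

\end{document}
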